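\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wi}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\iw}[1]{\stackrel{#1}{\looparrowleft}}
\newcommand{\siw}[1]{\stackrel{#1}{\leftrightsquigarrow}}

\title{On the spectral classification of interweaving relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
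Miclo and Patie proposed interweaving relations as a way to classify Markov semigroups, and asked for a spectral description of the classes. We give one for diffusions and birth-and-death chains on a half-line with a natural boundary at infinity. Two such semigroups are interweaved with deterministic warm-up time $t_0$ if and only if their spectral measures differ by a factor $ce^{-\theta\la}$ with $|\theta|\le t_0$. The classes are thus the orbits of the Toda flow. A ratio of two completely monotone factors always yields a relation with a random warm-up time, and this condition is also necessary for ergodic semigroups with a Hilbert--Schmidt resolvent. The construction rests on a positivity theorem for orthogonal polynomials: multiplying a measure by any completely monotone function gives non-negative connection coefficients. We also settle the conjecture of Miclo and Patie on finite state spaces, which holds after two corrections.
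\end{abstract}

\tableofcontents

\section{Introduction and main results}

A classification scheme becomes effective once its invariants are known. The purpose of this paper is to find them for interweaving relations in dimension one, where most of the known examples live.

These relations were first observed by Miclo and Patie \cite{MPg} between continuous and discrete Bessel and Laguerre processes. In \cite{MP} they isolated the notion and showed that it transports entropy decay, hypercontractivity and cut-off. They conjectured that on finite state spaces it amounts to an inclusion of spectra, and they asked for extensions to general state spaces. Miclo \cite{Mf} has since proved that interweaving is equivalent to similarity for non-transient transition kernels on the same finite set. He had shown earlier that isospectral compact manifolds have weakly Markov-similar Laplacians \cite{Ms}. On non-compact spaces, the relations we know of come from explicit formulas, and we are not aware of any general criterion.

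Let us recall the definition. For a random variable $\tau$ with values in $\RR_+$ and a Markov semigroup $P=(P_t)_{t\ge0}$, write $P_\tau=\int P_t\,\mathbb P(\tau\in dt)$ and $F_\tau(\la)=\EE[e^{-\la\tau}]$. By Bernstein's theorem, the $F_\tau$ are the continuous completely monotone functions on $\RR_+$ with value $1$ at $0$.

\begin{deff}[\cite{MP}]
Let $P$ and $\wi P$ be Markov semigroups on $V$ and $\wi V$. There is an \textbf{interweaving relation} from $P$ to $\wi P$ with \textbf{warm-up time} $\tau$, written $P\iw{\tau}\wi P$, if there are Markov kernels $\Lambda$ from $V$ to $\wi V$ and $\wi\Lambda$ from $\wi V$ to $V$ with
\[
P_t\Lambda=\Lambda\wi P_t,\qquad \wi P_t\wi\Lambda=\wi\Lambda P_t\qquad(t\ge0),\qquad\qquad \Lambda\wi\Lambda=P_\tau .
\]
If also $\wi\Lambda\Lambda=\wi P_\tau$, the relation is \textbf{symmetric} and we write $P\siw{\tau}\wi P$.
\end{deff}

\subsection{Half-line semigroups and their spectral measures}\label{sec:half}

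We consider two kinds of generators $L$, both without killing.
\begin{itemize}
\item \emph{Chains.} Here $V=\ZZ_+$ and $L$ is an irreducible birth-and-death generator with birth rates $b(n)$, death rates $d(n)$ and reversible measure $m$. Its scale $\fs$ is given by $\fs(n+1)-\fs(n)=1/(m(n)b(n))$.
\item \emph{Diffusions.} Here $V=\RR_+$ and $L=\frac{d}{dm}\frac{d}{d\fs}$, with a continuous increasing scale $\fs$ and a speed measure $m$ of full support. The point $0$ is a reflecting or an entrance boundary.
\end{itemize}
We assume that infinity is a natural boundary in Feller's sense:
\begin{equation}\label{natural}
\int^\infty m([0,x])\,d\fs(x)=\int^\infty m((x,\infty))\,d\fs(x)=\infty .
\end{equation}
Let $p_t(x,y)$ be the continuous density of $P_t(x,\cdot)$ with respect to $m$. We also assume that $p_t(0,0)<\infty$ for all $t>0$, which is automatic unless $0$ is an entrance boundary. We then call $P$ a \textbf{half-line semigroup}. It may be transient, and its spectrum may be continuous.

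The \textbf{spectral measure} of $P$ is the measure $\psi$ on $\RR_+$ such that
\[
\forall\,t>0,\qquad p_t(0,0)=\int e^{-t\la}\,\psi(d\la).
\]
Like $m$, it is defined up to a positive factor, and $\propto$ will denote equality up to such a factor. Its support is the spectrum of $-L$. By the uniqueness theorem of Krein and Kotani \cite[Theorem 1]{Ko}, $\psi$ determines $P$ up to an increasing change of variable. Objects attached to a second semigroup $\wi P$ carry a tilde.

Let $\mu$ be equivalent to $\psi$ and have a finite exponential moment. Its orthogonal polynomials $\pi_n$, normalized by $\pi_n(0)=1$, satisfy
\[
-\la\pi_n=b(n)(\pi_{n+1}-\pi_n)+d(n)(\pi_{n-1}-\pi_n),
\]
where $d(0)=0$ and all the other rates are positive. These rates define a half-line chain with spectral measure $\mu$, see Section \ref{sec:facts}. For $\theta>0$, we denote by $\cT_\theta P$ the chain obtained from $\mu=e^{-\theta\la}\psi$. This is Moser's description of the \textbf{Toda flow} \cite{Mo}, here allowed to start from a diffusion.

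\subsection{Classification of half-line semigroups}

For deterministic warm-up times, we obtain a complete invariant together with the optimal time.

\begin{theo}\label{thm:det}
Let $P$ and $\wi P$ be half-line semigroups and $t_0\ge0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $P\iw{t_0}\wi P$;
\item $P\siw{t_0}\wi P$;
\item $\wi\psi\propto e^{-\theta\la}\psi$ for some $\theta\in[-t_0,t_0]$.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:diff}
Every half-line diffusion $P$ satisfies $P\siw{\theta}\cT_\theta P$ for all $\theta>0$, and $\theta$ is the least deterministic warm-up time for this pair. Up to a change of variable, $P$ and the chains $\cT_\theta P$ are the only half-line semigroups interweaved with $P$ with a deterministic warm-up time.
\end{cor}

We turn to random warm-up times. We say that $P$ satisfies \textbf{(H)} if $m$ is finite and the spectrum of $-L$ consists of eigenvalues $0=\la_0<\la_1<\cdots$ with $\sum_{n\ge1}\la_n^{-2}<\infty$.

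\begin{theo}\label{thm:ran}
Let $P$ and $\wi P$ be half-line semigroups.
\begin{enumerate}[(1)]
\item Let $\sigma$ and $\wi\sigma$ be independent random variables in $\RR_+$ such that
\begin{equation}\label{ratio}
F_\sigma\,\psi\ \propto\ F_{\wi\sigma}\,\wi\psi .
\end{equation}
Then $P\siw{\sigma+\wi\sigma}\wi P$.
\item Conversely, suppose that $P$ and $\wi P$ satisfy {\rm(H)} and that $P\iw{\tau}\wi P$ for some $\tau$. Then \eqref{ratio} holds for some $\sigma$ and $\wi\sigma$.
\end{enumerate}
\end{theo}

Under (H), the spectral measure modulo completely monotone factors is therefore a complete invariant.

\subsection{A positivity theorem for orthogonal polynomials}

Linear intertwining operators are easy to write down from \eqref{ratio}. The difficulty is to show that they are positive, and this comes from the next result. Call a measure $\mu$ on $\RR_+$ \emph{admissible} if it has infinite support and finite moments. Let $Q_n^\mu$ be its orthogonal polynomial of degree $n$, normalized as $\prod_{i=1}^n(z_i-\la)$.

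\begin{theo}\label{thm:pos}
Let $F=F_\tau$ for some $\tau$. For every admissible $\mu$ and every $n$, the polynomial $Q_n^\mu$ is a linear combination of $Q_0^{F\mu},\dots,Q_n^{F\mu}$ with non-negative coefficients. Conversely, a bounded continuous function $F>0$ on $\RR_+$ with this property is completely monotone.
\end{theo}

\subsection{Finite and compact state spaces}

On compact spaces only the spectrum matters, and the proofs are much simpler.

\begin{pro}\label{pro:fin}
Let $L$ and $\wi L$ be irreducible generators on finite sets, possibly of different sizes.
\begin{enumerate}[(1)]
\item We have $P\iw{t_0}\wi P$ for some deterministic $t_0$ if and only if every Jordan block of $L$ is a Jordan block of $\wi L$, with at least the same multiplicity.
\item We have $P\iw{\tau}\wi P$ for some $\tau$ if and only if this holds for the blocks with real eigenvalues.
\end{enumerate}
Let instead $P$ and $\wi P$ act on compact metric spaces, with continuous, positive and symmetric densities with respect to probability measures of full support.
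\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item We have $P\iw{\tau}\wi P$ for some $\tau$ if and only if the spectrum of $L$ is included in that of $\wi L$, with multiplicities. The time $\tau$ can then be chosen deterministic.
\end{enumerate}
\end{pro}

Conjecture 2 of \cite{MP} predicts a relation exactly when the blocks of $L$ fit into blocks of $\wi L$ of larger or equal size. Read literally, it fails in both directions. For the directed $3$-cycle with rates $1,1,4$, the eigenvalue $-3$ has a single block of size $2$. So there is no relation from a two-point chain with eigenvalue $-3$ to this cycle. On the other hand, the directed $3$-cycle with equal rates has no non-zero real eigenvalue, so it has a relation with every finite irreducible chain. Parts (1) and (2) are the corrected statement.

\subsubsection*{Some comments on the results}

\begin{enumerate}[(a)]
\item The question behind Theorem \ref{thm:pos} goes back to Askey. Wilson \cite{Wi} gave a sufficient criterion, and Trench \cite{Tr} proved Askey's conjecture on power multipliers. Micchelli \cite{Mi} determined when Wilson's criterion applies to all measures. In our notation, this is when $1/F$ is a Bernstein function. Products and limits of such multipliers only reach infinitely divisible laws, whereas Theorem \ref{thm:pos} covers all laws.
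\item For two chains and $\wi\sigma=0$, our kernels form an LU factorization of $P_\sigma$. The link between matrix factorizations and the Toda flow is due to Symes \cite{Sy}. Bidiagonal factorizations of birth-and-death matrices and generators, which multiply or divide $\psi$ by a linear function, are studied in \cite{GI,AI}.
\item The proof of Theorem \ref{thm:ran}(2) adapts the argument of Sarmanov and Bratoeva \cite{SB} and of Tyan and Thomas \cite{TT} for Lancaster sequences. They use polynomial eigenfunctions, and Lemma \ref{lem:asy} provides a substitute for the leading term. Proposition \ref{pro:fin} is close to \cite{Mf,Ms}. Its proof uses the standard way of obtaining a non-negative shift equivalence between primitive matrices, see \cite[Section 7.3]{LM}.
\item Some assumption on the spectrum is needed in Theorem \ref{thm:ran}(2), see Section \ref{sec:sharp}. We do not know whether discreteness of the spectrum is enough. Processes with two natural boundaries are not treated.
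\end{enumerate}

Sections \ref{sec:dex} and \ref{sec:rex} apply the theorems to examples with deterministic and random warm-up times. All the results stated above are proved in Section \ref{sec:proofs}.

\section{Examples with a deterministic warm-up time}\label{sec:dex}

Condition (iii) of Theorem \ref{thm:det} says that $\wi p_t(0,0)\propto p_{t+\theta}(0,0)$ for large $t$. So it suffices to compare two functions of one variable. We write $\partial_\pm f(n)=f(n\pm1)-f(n)$ and fix $\beta,\kappa>0$.

\subsection{Squared Bessel and Laguerre processes}

For the squared Bessel generator $x\partial^2+\beta\partial$ we have $p_t(0,0)\propto t^{-\beta}$. For its discrete analogue $\kappa((n+\beta)\partial_++n\partial_-)$ we have $p_t(0,0)\propto(t+1/\kappa)^{-\beta}$. The least warm-up time between them is $1/\kappa$.

For the Laguerre generator $x\partial^2+(\beta-x)\partial$ we have
\begin{equation}\label{lag}
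p_t(0,0)\propto(1-e^{-t})^{-\beta},\qquad\text{so}\qquad \psi^{(\beta)}=\sum_{n\ge0}\frac{(\beta)_n}{n!}\,\delta_n ,
\end{equation}
where $(\beta)_n=\Gamma(\beta+n)/\Gamma(\beta)$. For the discrete Laguerre generator $\kappa(n+\beta)\partial_++(1+\kappa)n\partial_-$ we have $p_t(0,0)\propto(1-\frac{\kappa}{1+\kappa}e^{-t})^{-\beta}$. The least warm-up time is $\ln(1+1/\kappa)$, so the time found in \cite{MPg,MP} is optimal.

In both families, the discrete processes are exactly the Toda orbit of the diffusion. No deterministic relation can change the parameter $\beta$.

\subsection{General diffusions}

Corollary \ref{cor:diff} removes the need for special functions. For any half-line diffusion and any $\theta>0$, we have
\[
\forall\,t\ge0,\qquad P_{t+\theta}=\Lambda\,(\cT_\theta P)_t\,\wi\Lambda .
\]
After an arbitrarily short delay, the marginal laws of the diffusion are thus represented exactly through an isospectral birth-and-death chain. If $P$ is ergodic, its bounds on entropy decay and hypercontractivity pass to $\cT_\theta P$ with the delay $\theta$, by \cite[Theorems 8 and 9]{MP}.

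\section{Examples with a random warm-up time}\label{sec:rex}

\subsection{Semigroups with the Laguerre spectrum}

By \eqref{lag}, $\psi^{(\varepsilon)}=F_\tau\psi^{(\beta+\varepsilon)}$, where $e^{-\tau}$ has the beta law with parameters $\varepsilon$ and $\beta$. Theorem \ref{thm:ran}(1) recovers the relation of \cite[Section 3.1]{MP}, with the same warm-up time. Theorem \ref{thm:det} shows that its randomness cannot be avoided.

The spectrum alone is far from sufficient. The $M/M/\infty$ queue $\kappa\partial_++n\partial_-$ has $\psi=\sum_n(\kappa^n/n!)\delta_n$, so its spectrum is also $\ZZ_+$. The ratio $\kappa^n/(\beta)_n$ decays faster than any exponential, which no function $F_\sigma/F_{\wi\sigma}$ does. Hence there is no interweaving relation, in either direction, between this queue and a Laguerre process.

Even one atom matters. For $u>0$, multiply by $u$ the mass at $\la=1$ of a discrete Laguerre spectral measure, and let $P^{[u]}$ be the corresponding chain. If \eqref{ratio} holds for $P^{[u]}$ and $P^{[v]}$, then $F_\sigma(n)=F_{\wi\sigma}(n)$ for all $n\ne1$. By M\"untz's theorem, $\sigma$ and $\wi\sigma$ have the same law, so $u=v$. There is thus a continuum of classes with spectrum $\ZZ_+$.

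\subsection{Chains with bounded rates}\label{sec:sharp}

Let $L=N-D$ generate a stable $M/M/1$ queue, where $D$ is the diagonal matrix of total jump rates. Take $A\ge 1+2\sup_n D(n,n)$, and let $\wi P$ be the chain with $\wi\psi=(1-\la/A)\psi$. Orthogonality gives
\[
\pi_n=\sum_{k\in\{n-1,n\}}\Lambda_0(n,k)\,\wi\pi_k,\qquad
(1-\la/A)\,\wi\pi_k=\sum_{n\in\{k,k+1\}}\wi\Lambda(k,n)\,\pi_n ,
\]
with non-negative coefficients. Taking $\la=0$ shows that $\Lambda_0$ and $\wi\Lambda$ are Markov kernels. They intertwine $L$ and $\wi L$, and $\Lambda_0\wi\Lambda=I+L/A$. This is the LU factorization of \cite{GI}. Now set
\[
M=(I-L)^{-1}(I+L/A)^{-1}=\frac{A}{A+1}\Big((I+D-N)^{-1}+(A-D+N)^{-1}\Big).
\]
Since $A-D\ge I+D$, the Neumann series of the first inverse dominates that of the second entrywise in absolute value. So $M$ is a Markov kernel commuting with $L$. The kernels $M\Lambda_0$ and $\wi\Lambda$ then give $P\iw{\tau}\wi P$, with $\tau$ exponential of mean $1$.

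However, $\psi$ has a positive density on an interval. By analyticity, \eqref{ratio} would give $F_\sigma\propto(A-\la)F_{\wi\sigma}$ on $(0,\infty)$, which is impossible at $\la=A$. So (H) cannot simply be dropped from Theorem \ref{thm:ran}(2).

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:pos}}

Let $\cC(\mu)$ be the cone of non-negative linear combinations of the $Q_j^\mu$. For $y\in\RR$, put $\mu_y=(y-\la)^2\mu$. If $Q$ is an orthogonal polynomial with smallest zero $z$, put $Q^\flat=Q/(z-\la)$.

We use the following classical observation. Let $\mu$ have more than $n$ points of support, and let $z_1,\dots,z_n$ be the zeros of $Q_n^\mu$. Let $f$ be bounded and completely monotone on an interval containing the support. Subtracting from $f$ its interpolation polynomial at the $z_i$ gives
\begin{equation}\label{base}
\int Q_n^\mu f\,d\mu=\int (Q_n^\mu)^2\,(-1)^nf[z_1,\dots,z_n,\la]\,\mu(d\la)\ \ge\ 0 ,
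\end{equation}
because a divided difference of $f$ of order $n$ has the sign $(-1)^n$.

\begin{lem}\label{lem:cone}
Let $\mu$ be admissible, $n\ge1$, and let $z$ be the smallest zero of $Q=Q_n^\mu$.
\begin{enumerate}[(i)]
\item $Q^\flat=Q_{n-1}^{\mu_z}$.
\item $Q^\flat\in\cC(\mu)$, and $Q^\flat\in\cC(\mu_y)$ for every $y<z$.
\item $(Q-Q(y))/(y-\la)\in\cC(\mu_y)$ for every $y\le z$.
\end{enumerate}
\end{lem}

The first half of (ii) is known; see Cohn and Kumar \cite[Theorem 3.1]{CK} for a stronger statement.

\begin{proof}
If $\deg R<n-1$, then $\int Q^\flat R\,d\mu_z=\int Q\,(z-\la)R\,d\mu=0$. This proves (i), and also (iii) for $y=z$.

Let $y<z$, and let $\gamma$ be the Gauss quadrature measure of $\mu$. It has positive masses at the $n$ zeros of $Q$, and the same moments as $\mu$ up to order $2n-1$. Hence $\gamma_y$ and $\mu_y$ have the same moments up to order $2n-3$. For $j\le n-1$, it follows that $Q_j^\mu=Q_j^\gamma$ and $Q_j^{\mu_y}=Q_j^{\gamma_y}$. These polynomials are positive at $z$, the leftmost atom of $\gamma$.

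The polynomials in (ii) and (iii) have leading term $(-\la)^{n-1}$, so their coefficient of index $n-1$ is $1$. Let $j\le n-2$. Then
\[
\int Q^\flat Q_j^\mu\,d\mu=\gamma(\{z\})\,Q^\flat(z)\,Q_j^\mu(z)>0 .
\]
The same formula holds with $\mu_y$ and $\gamma_y$, since the integrand has degree at most $2n-3$. This proves (ii). Finally, $Q$ is orthogonal to $(y-\la)Q_j^{\mu_y}$ in $\LL^2(\mu)$, so
\[
\int\frac{Q-Q(y)}{y-\la}\,Q_j^{\mu_y}\,d\mu_y=Q(y)\int(\la-y)\,Q_j^{\mu_y}\,d\mu=Q(y)\int \frac{Q_j^{\gamma_y}}{\la-y}\,d\gamma_y .
\]
Here $Q(y)>0$, and $1/(\la-y)$ is completely monotone on $[z,\infty)$. So (iii) follows from \eqref{base}.
\end{proof}

We prove by induction on $k$ that, for all admissible $\mu$ and all $n$,
\[
I=\int Q_n^\mu\,Q_k^{F\mu}\,F\,d\mu\ \ge\ 0 .
\]
This is the first assertion of the theorem. The case $k=0$ is \eqref{base}, and $I=0$ if $n<k$. So let $n\ge k\ge1$. By the induction hypothesis, for every admissible $\nu$,
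\begin{equation}\label{ind}
\int UW\,F\,d\nu\ge0\qquad\text{whenever } U\in\cC(\nu),\ W\in\cC(F\nu),\ \deg W<k .
\end{equation}
Write $Q=Q_n^\mu$ and $R=Q_k^{F\mu}$, with smallest zeros $z$ and $y$ respectively.

\emph{Case $y\le z$.} Since $\int RF\,d\mu=0$, we have
\[
I=\int\frac{Q-Q(y)}{y-\la}\;R^\flat\,F\,d\mu_y .
\]
The first factor is in $\cC(\mu_y)$ by Lemma \ref{lem:cone}(iii), and $R^\flat=Q_{k-1}^{F\mu_y}$ by Lemma \ref{lem:cone}(i). So $I\ge0$ by \eqref{ind}.

\emph{Case $y>z$.} Writing $R=(z-\la)R^\flat+(y-z)R^\flat$, we get
\[
I=\int Q^\flat R^\flat\,F\,d\mu_z+(y-z)\int Q\,R^\flat\,F\,d\mu .
\]
We have $Q^\flat\in\cC(\mu_z)$ by Lemma \ref{lem:cone}(i). Lemma \ref{lem:cone}(ii), applied to $F\mu$, shows that $R^\flat$ lies in both $\cC(F\mu_z)$ and $\cC(F\mu)$. Both terms are non-negative by \eqref{ind}, and the induction is complete.

For the converse, the hypothesis gives $\int Q_n^\mu F\,d\mu\ge0$. Take distinct points $x_0,\dots,x_n$ and $\mu=\sum_i\delta_{x_i}+\epsilon\mu'$ with $\mu'$ admissible, and let $\epsilon\to0$. The functional $f\mapsto\int Q_n^\mu f\,d\mu$ converges to one that is carried by the $x_i$, vanishes on polynomials of degree less than $n$, and is positive on $(-\la)^n$. This limit is a positive multiple of $f\mapsto(-1)^nf[x_0,\dots,x_n]$. So the divided differences of $F$ alternate in sign, and $F$ is completely monotone. \qed

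\subsection{Preliminaries on half-line semigroups}\label{sec:facts}

We use the following classical facts. For (F1)--(F3) and (F5), see \cite{KW,Ko,Mc} and, for chains, \cite{An,KM1}. Fact (F4) is the theorem of Karlin and McGregor \cite{KM2}. We denote by $X$ the process, by $T_x$ the hitting time of $x$, and we put $r_s(x,y)=\int_0^\infty e^{-st}p_t(x,y)\,dt$ for $s>0$.

\begin{enumerate}[(F1)]
\item Let $u_0=1$ and $u_{k+1}(x)=\int_{[0,x)}(\fs(x)-\fs(y))\,u_k(y)\,m(dy)$. Then $0\le u_k\le u_1^k/k!$. The solution of $L\ph=-\la\ph$ with $\ph(0)=1$ which satisfies the boundary condition at $0$ is
\[
\ph_\la(x)=\sum_{k\ge0}(-\la)^ku_k(x)=\prod_{j\ge0}\Big(1-\frac{\la}{z_j(x)}\Big).
\]
Here $z_0(x)<z_1(x)<\cdots$ are the eigenvalues of $-L$ on $[0,x)$ with killing at $x$, and $\sum_j1/z_j(x)<\infty$. For a chain, $\la\mapsto\ph_\la(n)$ is a positive multiple of $Q_n^\psi$, and we set $z_j(n)=\infty$ for $j\ge n$.
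\item The map $f\mapsto\int f\ph_\la\,dm$ extends to a unitary map from $\LL^2(m)$ onto $\LL^2(\psi)$. It turns $P_t$ into multiplication by $e^{-t\la}$, and it sends $p_t(x,\cdot)$ to $e^{-t\la}\ph_\la(x)$. Thus
\[
0<p_t(x,y)=\int e^{-t\la}\ph_\la(x)\ph_\la(y)\,\psi(d\la).
\]
\item For $x\le y$ and $s\ge0$, we have $\EE_x[e^{-sT_y};T_y<\infty]=\ph_{-s}(x)/\ph_{-s}(y)$. For $x>0$ and $s>0$, we have $r_s(x,x)=\ph_{-s}(x)\,r_s(0,x)<\infty$.
\item If $x_0<\dots<x_k$ and $y_0<\dots<y_k$, then $\det(p_t(x_a,y_b))_{a,b}\ge0$.
\item Condition \eqref{natural} holds if and only if the resolvent of the minimal process has infinite trace, that is $\int r_s(x,x)\,m(dx)=\infty$. In this case $P$ is conservative and is a strongly continuous semigroup on $C_0(V)$. Moreover, compactly supported functions are dense in the domain of the Dirichlet form.
\end{enumerate}

These facts justify the construction of Section \ref{sec:half}. A measure $\mu$ with an exponential moment is determined by its moments, so it is the spectral measure of the minimal chain built from its orthogonal polynomials. If $\mu$ is equivalent to $\psi$, the generator of this chain is unitarily equivalent to $L$. By (F5), the chain satisfies \eqref{natural}.

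\begin{lem}\label{lem:eig}
Let $P$ be a half-line semigroup and $s\ge0$.
\begin{enumerate}[(i)]
\item $P_t\ph_{-s}=e^{st}\ph_{-s}$ for all $t\ge0$.
\item Let $h:V\to[0,\infty]$ be measurable and not identically infinite, with $P_th=e^{st}h$ for all $t\ge0$. Then $h(0)<\infty$ and $h=h(0)\ph_{-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $s>0$. For $x\le y$, (F3) and the Markov property give
\[
\ph_{-s}(x)=e^{-st}\,\EE_x[\ph_{-s}(X_t);T_y>t]+\ph_{-s}(y)\,\EE_x[e^{-sT_y};T_y\le t].
\]
As $y\to\infty$, the first term increases to $e^{-st}P_t\ph_{-s}(x)$. In particular $P_t\ph_{-s}\le e^{st}\ph_{-s}$. The second term is at most $e^{st}\ph_{-2s}(x)\,\ph_{-s}(y)/\ph_{-2s}(y)$. So it suffices to show that $\ph_{-2s}/\ph_{-s}$ is unbounded. If it were bounded by $C$, then
\[
\int r_{2s}(y,y)\,m(dy)=\int r_{2s}(0,y)\,\ph_{-2s}(y)\,m(dy)\le C\int_0^\infty e^{-2st}P_t\ph_{-s}(0)\,dt\le\frac Cs ,
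\]
which contradicts (F5).

(ii) By (F4), $p_t(0,0)p_t(x,y)\ge p_t(x,0)p_t(0,y)$. Integrating against $h(y)m(dy)$ gives $p_t(0,0)h(x)\ge p_t(x,0)h(0)$ for all $x$, so $h(0)<\infty$. The strong Markov property at $T_x$ gives
\[
h(0)=h(x)\,\EE_0[e^{-sT_x};T_x\le t]+e^{-st}\,\EE_0[h(X_t);T_x>t].
\]
Letting $t\to\infty$, we first get $h\le h(0)\ph_{-s}$. So $h$ is bounded on $[0,x]$. As $T_x$ is almost surely finite, the last term tends to $0$, and $h(x)=h(0)\ph_{-s}(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ran}(1)}

Write $\Phi(x)$ for the function $\la\mapsto\ph_\la(x)$.

\begin{lem}\label{lem:clos}
Let $t>0$ and $\mu=e^{-t\la}\psi$. For every $x\in V$, the function $\Phi(x)$ belongs to the closure of $\cC(\mu)$ in $\LL^2(\mu)$.
\end{lem}

\begin{proof}
For a chain, this is Theorem \ref{thm:pos} applied to $\psi$ and $F=e^{-t\la}$. Consider a diffusion. Since $\mu$ has an exponential moment, polynomials are dense in $\LL^2(\mu)$. So it suffices to show that $\langle\Phi(x),Q_k^\mu\rangle\ge0$ for all $k$. By (F2), $\langle\Phi(x),\Phi(y)\rangle=p_t(x,y)$, and $\Phi(0)=1$. The cases $k=0$ and $x=0$ follow, so assume $k\ge1$ and $x>0$.

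Put $e_j=(-\la)^j$. The function $u_j$ is non-decreasing and positive on $(0,\infty)$, so the recursion in (F1) gives $u_{j+i}\le u_ju_i$. Hence, for $y>0$ and $\la\ge0$,
\[
\Big|\frac{\Phi(y)-\sum_{i<j}u_i(y)e_i}{u_j(y)}-e_j\Big|\le\la^j\big(e^{\la u_1(y)}-1\big).
\]
As $y\to0$ we have $u_1(y)\to0$, so the right-hand side tends to $0$ in $\LL^2(\mu)$ by dominated convergence.

Take $0=x_0<\dots<x_k=x$ and $0=y_0<\dots<y_k$. By (F4), $\det(\langle\Phi(x_a),\Phi(y_b)\rangle)\ge0$. For $b=1,\dots,k$ in turn, subtract from column $b$ the appropriate combination of the previous columns, divide by $u_b(y_b)$, and let $y_b\to0$. This replaces $\Phi(y_b)$ by $e_b$ and preserves the inequality. Do the same with the rows $a=1,\dots,k-1$. We obtain
\[
\det(\langle f_a,e_b\rangle)_{0\le a,b\le k}\ge0,\qquad (f_0,\dots,f_k)=(e_0,\dots,e_{k-1},\Phi(x)).
\]
Replacing $e_k$ by $Q_k^\mu$ in the last column does not change the determinant. It therefore equals $\langle\Phi(x),Q_k^\mu\rangle$ times the Gram determinant of $e_0,\dots,e_{k-1}$, which is positive.
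\end{proof}

Normalize $\wi m$ so that $F_\sigma\psi=F_{\wi\sigma}\wi\psi$, and call this measure $\rho$. For $t>0$, define
\[
k_t(x,y)=\int e^{-t\la}\,\ph_\la(x)\,\wi\ph_\la(y)\,\rho(d\la),\qquad x\in V,\ y\in\wi V .
\]
The integral converges absolutely by the Cauchy--Schwarz inequality, since $\rho\le\psi$ and $\rho\le\wi\psi$.

\emph{Positivity.} Put $\mu=e^{-t\la}\psi$ and $\rho_t=e^{-t\la}\rho=F_\sigma\mu$. Theorem \ref{thm:pos} gives $\cC(\mu)\subset\cC(\rho_t)$. Since $\rho_t\le\mu$, Lemma \ref{lem:clos} shows that $\Phi(x)$ lies in the closure of $\cC(\rho_t)$ in $\LL^2(\rho_t)$. By symmetry, so does $\wi\Phi(y)$. Two elements of $\cC(\rho_t)$ have a non-negative scalar product, so $k_t\ge0$.

\emph{Composition rules.} Under the unitary maps of (F2), the function $k_t(x,\cdot)$ corresponds to $e^{-t\la}F_{\wi\sigma}(\la)\ph_\la(x)$, and $k_t(\cdot,y)$ corresponds to $e^{-t\la}F_\sigma(\la)\wi\ph_\la(y)$. Set
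\[
K_t(x,dy)=k_t(x,y)\,\wi m(dy),\qquad \wi K_t(y,dx)=k_t(x,y)\,m(dx),\qquad \tau=\sigma+\wi\sigma .
\]
We have $F_{\wi\sigma}^2\wi\psi=F_\tau\psi$ and $F_\sigma^2\psi=F_\tau\wi\psi$. Parseval's identity then gives, for $t,u>0$,
\begin{gather}
P_uK_t=K_{t+u}=K_t\wi P_u,\qquad \wi P_u\wi K_t=\wi K_{t+u}=\wi K_tP_u,\label{comp1}\\
K_t\wi K_t=P_\tau P_{2t},\qquad \wi K_tK_t=\wi P_\tau\wi P_{2t}.\label{comp2}
\end{gather}

\emph{Total mass.} By \eqref{comp1}, the function $h=K_t1$, with values in $[0,\infty]$, does not depend on $t$ and satisfies $P_uh=h$. Moreover $k_t(0,y)=\EE[\wi p_{t+\wi\sigma}(0,y)]$, so $h(0)=1$. Lemma \ref{lem:eig}(ii) gives $h=1$. Thus $K_t$ is a Markov kernel, and by symmetry so is $\wi K_t$.

\emph{The limit $t\to0$.} Fix $x$, and let $\nu$ be a vague limit of $K_t(x,\cdot)$ along a sequence $t\to0$. For $f\in C_0(\wi V)$ and $u>0$, (F5) and \eqref{comp1} give
\[
\nu[\wi P_uf]=\lim K_t\wi P_uf(x)=\lim K_u\wi P_tf(x)=K_uf(x).
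\]
So $\nu\wi P_u=K_u(x,\cdot)$. It follows that $\nu$ is a probability measure and is the weak limit of $K_u(x,\cdot)$ as $u\to0$. Setting $\Lambda(x,\cdot)=\nu$ therefore defines a Markov kernel with $\Lambda\wi P_u=K_u$. By dominated convergence, $P_u\Lambda f=\lim_{t\to0}K_{t+u}f=K_uf$. Hence $P_u\Lambda=\Lambda\wi P_u$.

Construct $\wi\Lambda$ from $\wi K_t$ in the same way. By \eqref{comp2}, $\Lambda\wi\Lambda P_{2t}=K_t\wi K_t=P_\tau P_{2t}$. Applying this to functions in $C_0(V)$ and letting $t\to0$ gives $\Lambda\wi\Lambda=P_\tau$. Similarly $\wi\Lambda\Lambda=\wi P_\tau$. \qed

\subsection{Proof of Theorem \ref{thm:det} and Corollary \ref{cor:diff}}

Theorem \ref{thm:ran}(1), with $\sigma=(t_0+\theta)/2$ and $\wi\sigma=(t_0-\theta)/2$, shows that (iii) implies (ii). Clearly (ii) implies (i). For the last implication, we start with an argument in the style of the decomposition theorems of Cram\'er and Raikov.

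\begin{lem}\label{lem:had}
Suppose that $\Lambda$ and $\wi\Lambda$ realize $P\iw{t_0}\wi P$. Then there is $\alpha\in[0,t_0]$ such that, for all $u>t_0$,
\[
\int\Lambda(0,dy)\,\wi p_u(y,0)=\wi p_{u+\alpha}(0,0),\qquad \int\wi\Lambda(0,dx)\,p_u(x,0)=p_{u+t_0-\alpha}(0,0).
\]
\end{lem}

\begin{proof}
For $s\ge0$, put $A(s)=\Lambda\wi\ph_{-s}(0)$ and $\wi A(s)=\wi\Lambda\ph_{-s}(0)$. Both belong to $[1,\infty]$. By Lemma \ref{lem:eig}(i), the function $h=\wi\Lambda\ph_{-s}$ satisfies $\wi P_th=e^{st}h$ and $\Lambda h=e^{st_0}\ph_{-s}$. In particular it is not identically infinite, so $h=\wi A(s)\wi\ph_{-s}$ by Lemma \ref{lem:eig}(ii). Evaluating $\Lambda h$ at $0$ gives
\[
A(s)\wi A(s)=e^{st_0}.
\]
By (F1), $A$ and $\wi A$ are power series with non-negative coefficients and constant term $1$. They are finite on $\RR_+$, hence entire, and the identity extends to $\CC$. So $A$ has no zero, and $|A(s)|\le A(|s|)\le e^{t_0|s|}$. Hadamard's factorization theorem gives $A(s)=e^{\alpha s}$ with $\alpha\in[0,t_0]$, and then $\wi A(s)=e^{(t_0-\alpha)s}$.

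For $\la\ge0$, it follows that $\Lambda\wi\ph_\la(0)=e^{-\alpha\la}$ and $\Lambda|\wi\ph_\la|(0)\le A(\la)\le e^{t_0\la}$. The first formula follows from (F2) and Fubini's theorem. The second one is obtained in the same way.
\end{proof}

Assume (i). We shall apply the lemma both to the given relation and to its adjoint. For $t>0$, set
\[
k_t(x,y)=\int\Lambda(x,dy')\,\wi p_t(y',y),\qquad \wi k_t(y,x)=\int\wi\Lambda(y,dx')\,p_t(x',x).
\]
These are densities of $\Lambda\wi P_t$ and $\wi\Lambda P_t$. The interweaving relation and Tonelli's theorem give, at all points,
\begin{gather}
\int p_u(x,x')\,k_t(x',y)\,m(dx')=k_{t+u}(x,y)=\int k_t(x,y')\,\wi p_u(y',y)\,\wi m(dy'),\label{ck1}\\
\int k_t(x,y)\,\wi k_t(y,x')\,\wi m(dy)=p_{t_0+2t}(x,x'),\label{ck2}
\end{gather}
together with the analogue of \eqref{ck1} for $\wi k$.

By \eqref{ck1}, the function $h(y)=\int k_t(x,y)\,m(dx)$ does not depend on $t$, and $\wi P_uh=h$. Integrating \eqref{ck2} in $x$ gives
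\begin{equation}\label{mass}
\int h(y)\,\wi k_t(y,x')\,\wi m(dy)=1 .
\end{equation}
So $h$ is neither identically infinite nor identically zero. By Lemma \ref{lem:eig}(ii), it is a positive constant, and we normalize $\wi m$ so that $h=1$. In view of \eqref{mass},
\[
\Gamma(x,dy)=\wi k_t(y,x)\,\wi m(dy),\qquad \wi\Gamma(y,dx)=k_t(x,y)\,m(dx)
\]
are Markov kernels. By \eqref{ck1}, its analogue and \eqref{ck2}, they realize $P\iw{t_0+2t}\wi P$.

Apply Lemma \ref{lem:had} to $(\Lambda,\wi\Lambda)$ and to $(\Gamma,\wi\Gamma)$. We obtain $\alpha\in[0,t_0]$ and $\alpha'\in[0,t_0+2t]$ such that, for all large $u$,
\[
\wi p_{t+u+\alpha}(0,0)=k_{t+u}(0,0)=\int\wi\Gamma(0,dx)\,p_u(x,0)=p_{u+\alpha'}(0,0).
\]
By uniqueness of Laplace transforms, $\wi\psi=e^{-\theta\la}\psi$ with $\theta=\alpha'-t-\alpha$, so that $|\theta|\le t_0+t$. The number $\theta$ is determined by $\psi$ and $\wi\psi$, and $t>0$ is arbitrary. Hence $|\theta|\le t_0$, which is (iii).

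For the corollary, let $P$ be a diffusion and $\wi\psi\propto e^{-\theta\la}\psi$. We use that the spectral measure determines the semigroup. If $\theta>0$, then $\wi P=\cT_\theta P$. If $\theta=0$, then $\wi P=P$ up to a change of variable. The case $\theta<0$ cannot occur, since $P$ would be the chain $\cT_{-\theta}\wi P$. The optimality of $\theta$ is contained in (iii). \qed

\subsection{Proof of Theorem \ref{thm:ran}(2)}

Let $P$ satisfy (H), and take $m$ to be a probability measure. Write $\ph_n=\ph_{\la_n}$ and $\psi=\sum_nw_n\delta_{\la_n}$. Then $w_n=1/m[\ph_n^2]$ and $w_0=1$. By (F5), $\sum_{n\ge1}1/\la_n=\infty$. Define
\[
G(\la)=\prod_{n\ge1}\Big(1-\frac\la{\la_n}\Big)e^{\la/\la_n},\qquad c_n=\frac1{\la_nG'(\la_n)}\quad(n\ge1).
\]
The numbers $c_n$ are non-zero and depend only on the spectrum. The next lemma shows that near infinity all eigenfunctions behave like powers of a single function.

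\begin{lem}\label{lem:asy}
There is a non-decreasing function $S:V\to\RR_+$, tending to infinity, such that
\[
\forall\,n\ge1,\qquad\lim_{x\to\infty}e^{-\la_nS(x)}\ph_n(x)=\frac{c_n}{w_n}.
\]
\end{lem}

\begin{proof}
By the min-max principle and (F5), $z_j(x)$ decreases to $\la_j$ as $x\to\infty$. Hence $S(x)=\sum_{j\ge1}1/z_j(x)$ is finite, non-decreasing, and tends to infinity. Since $z_j(x)^{-2}\le\la_j^{-2}$, (F1) and dominated convergence give
\[
D_x(s):=z_0(x)\,\ph_{-s}(x)\,e^{-sS(x)}=(z_0(x)+s)\prod_{j\ge1}\Big(1+\frac s{z_j(x)}\Big)e^{-s/z_j(x)}\ \longrightarrow\ sG(-s),
\]
locally uniformly in $s\in\CC$.

Next, by (F2),
\[
g_x(s):=\frac{r_s(x,x)}{r_1(x,x)}=\sum_{n\ge0}\nu_x(n)\,\frac{1+\la_n}{s+\la_n},\qquad \nu_x(n)=\frac{w_n\,\ph_n(x)^2}{(1+\la_n)\,r_1(x,x)} ,
\]
and $\nu_x$ is a probability on $\ZZ_+$. Every $f$ in the domain of the Dirichlet form $\mathcal E$ satisfies $f(x)^2\le r_1(x,x)(\mathcal E(f,f)+m[f^2])$. Apply this to the difference between $\ph_n$ and a compactly supported approximation. We get $\nu_x(n)\to0$ as $x\to\infty$, for each $n$. Hence $g_x\to1$ locally uniformly on $\CC\setminus\{-\la_n:n\ge0\}$.

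Finally, we have
\[
r_s(0,x)=\int_0^1e^{-st}p_t(0,x)\,dt+\sum_{n\ge0}w_n\ph_n(x)\,\frac{e^{-(s+\la_n)}}{s+\la_n}.
\]
So $s\mapsto r_s(0,x)$ extends meromorphically to $\CC$. Its only possible poles are the $-\la_n$, with residues $w_n\ph_n(x)$. By (F3) and analytic continuation,
\[
\frac{e^{sS(x)}\,r_s(0,x)}{z_0(x)\,r_1(x,x)}=\frac{g_x(s)}{D_x(s)}\ \longrightarrow\ \frac1{sG(-s)},
\]
uniformly on a small circle around each $-\la_n$. The residues therefore converge. At $s=0$, this gives $z_0(x)r_1(x,x)\to1$. At $s=-\la_n$, it then gives the claim.
\end{proof}

\begin{lem}\label{lem:mom}
Let $P$ and $\wi P$ satisfy {\rm(H)}. Let $K$ be a Markov kernel from $V$ to $\wi V$ with $mK=\wi m$, such that $P_tK=K\wi P_t$ as operators from $\LL^2(\wi m)$ to $\LL^2(m)$. Then there is a random variable $Z\ge0$ such that, for every $n\ge1$:
\begin{itemize}
\item if $\wi\la_n$ is not an eigenvalue of $-L$, then $\EE[Z^{\wi\la_n}]=0$;
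\item if $\wi\la_n=\la_j$, then $K\wi\ph_n=a\ph_j$ for some $a\in\RR$, and $\EE[Z^{\wi\la_n}]=a\,\dfrac{c_j\,\wi w_n}{w_j\,\wi c_n}$.
\end{itemize}
\end{lem}

\begin{proof}
Eigenvalues are simple. So $K\wi\ph_n=0$ in the first case and $K\wi\ph_n=a\ph_j$ in the second. Outside an $m$-null set, these identities hold and $K|\wi\ph_n|<\infty$, for all $n$. We let $x\to\infty$ outside this set.

Let $Y_x$ have law $K(x,\cdot)$, and put $Z_x=\exp(\wi S(Y_x)-S(x))$. By Lemma \ref{lem:asy}, for each $n\ge1$ and $\epsilon\in(0,1)$ there is a constant $C$ with
\[
\Big|\frac{\wi w_n}{\wi c_n}\,\wi\ph_n-e^{\wi\la_n\wi S}\Big|\le\epsilon\,e^{\wi\la_n\wi S}+C\qquad\text{on }\wi V .
\]
It follows that $\EE[Z_x^{\wi\la_n}]$ is finite, and that
\[
\Big|\frac{\wi w_n}{\wi c_n}\,e^{-\wi\la_nS(x)}K\wi\ph_n(x)-\EE[Z_x^{\wi\la_n}]\Big|\le\epsilon\,\EE[Z_x^{\wi\la_n}]+Ce^{-\wi\la_nS(x)} .
\]
By Lemma \ref{lem:asy} for $P$, and since $\epsilon$ is arbitrary, $\EE[Z_x^{\wi\la_n}]$ converges to the announced value. As $\wi\la_n\to\infty$, the family $(Z_x)$ is tight and all its powers are uniformly integrable for large $x$. Any limit point in law can be taken for $Z$.
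\end{proof}

Now let $\Lambda$ and $\wi\Lambda$ realize $P\iw\tau\wi P$. Invariant probabilities are unique, so $m\Lambda=\wi m$ and $\wi m\wi\Lambda=m$. Both kernels are thus contractions between the $\LL^2$ spaces.

Since $\Lambda\wi\Lambda\ph_j=F_\tau(\la_j)\ph_j\ne0$, each $\la_j$ is an eigenvalue of $-\wi L$, and $\Lambda$ does not vanish on the corresponding eigenfunction. The variable $Z$ attached to $\Lambda$ by Lemma \ref{lem:mom} therefore has a non-zero moment. All its moments are then positive, so each $\wi\la_n$ is an eigenvalue of $-L$. Thus $\wi\la_n=\la_n$ and $\wi c_n=c_n$ for all $n\ge1$.

Write $\Lambda\wi\ph_n=a_n\ph_n$ and $\wi\Lambda\ph_n=\wi a_n\wi\ph_n$, so that $a_n\wi a_n=F_\tau(\la_n)$. By disintegration, the adjoints $\Lambda^*$ and $\wi\Lambda^*$ are given by Markov kernels. They intertwine the semigroups in $\LL^2$, and
\[
\Lambda^*\ph_n=a_n\frac{\wi w_n}{w_n}\,\wi\ph_n,\qquad \wi\Lambda^*\wi\ph_n=\wi a_n\frac{w_n}{\wi w_n}\,\ph_n .
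\]
Apply Lemma \ref{lem:mom} to $\Lambda$, $\Lambda^*$, $\wi\Lambda$ and $\wi\Lambda^*$, exchanging the roles of $P$ and $\wi P$ when needed. We obtain variables $Z_1,\dots,Z_4$, which we take independent, such that for $n\ge1$
\[
\EE[Z_1^{\la_n}]=a_n\frac{\wi w_n}{w_n},\qquad \EE[Z_2^{\la_n}]=a_n,\qquad \EE[Z_3^{\la_n}]=\wi a_n\frac{w_n}{\wi w_n},\qquad \EE[Z_4^{\la_n}]=\wi a_n .
\]
The products $Z_1Z_3$ and $Z_2Z_4$ have the same moments of order $\la_n$ as $e^{-\tau}$. These moments are bounded, so both products lie in $[0,1]$. Since $\sum1/\la_n=\infty$, M\"untz's theorem shows that both have the law of $e^{-\tau}$. Consequently the $Z_i$ are almost surely positive, and by independence they are bounded.

We can therefore write $Z_1=Ce^{-\sigma}$ and $Z_2=Ce^{-\wi\sigma}$, with a common constant $C$ and with $\sigma,\wi\sigma$ taking values in $\RR_+$. Then
\[
F_\sigma(\la_n)\,w_n=C^{-\la_n}a_n\wi w_n=F_{\wi\sigma}(\la_n)\,\wi w_n\qquad(n\ge1).
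\]
For $n=0$, the outer terms both equal $1$. This is \eqref{ratio}. \qed

\subsection{Proof of Proposition \ref{pro:fin}}

\emph{Necessity in (1) and (2).} Let $E_\la$ and $\wi E_\la$ be the complex generalized eigenspaces of $-L$ and $-\wi L$. On $E_\la$, the only eigenvalue of $P_\tau$ is $F_\tau(\la)$. It is non-zero if $\tau$ is deterministic or if $\la$ is real. In this case $\wi\Lambda:E_\la\to\wi E_\la$ has the left inverse $P_\tau^{-1}\Lambda$. Hence $\wi E_\la=\wi\Lambda E_\la\oplus(\wi E_\la\cap\ker\Lambda)$, and both summands are $\wi L$-invariant. We conclude by uniqueness of the Jordan form.

\emph{Sufficiency in (1) and (2).} In case (1), put $E=\RR^V$ and $\tau_0=0$. In case (2), let $E$ be the sum of the real generalized eigenspaces of the real eigenvalues. For a non-real eigenvalue $\la$, the number $e^{-\la\pi/|\Im\la|}$ is negative. So there is a variable $\eta$ with values in $\{0,\pi/|\Im\la|\}$ and $F_\eta(\la)=0$. The operator $P_\eta$ is nilpotent on $E_\la$. Let $\tau_0$ be an independent sum containing $|V|$ copies of $\eta$ for each non-real $\la$.

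In both cases $\Pi P_{\tau_0}=P_{\tau_0}$, where $\Pi$ is the spectral projection onto $E$. By hypothesis, there are a real projection $\wi\Pi$ commuting with $\wi L$, and an isomorphism $J$ from $E$ onto its range with $JL=\wi LJ$. The kernels of $L$ and $\wi L$ consist of the constants, so we may assume $J1=1$. Set
\[
\Lambda=J^{-1}\wi\Pi\,\wi P_T,\qquad \wi\Lambda=J\Pi P_{\tau_0}P_T .
\]
These matrices intertwine the semigroups and preserve constants, and $\Lambda\wi\Lambda=P_{\tau_0+2T}$. As $T\to\infty$, their rows converge to the invariant probabilities of $\wi P$ and $P$, which are positive. So they are Markov kernels for large $T$.

\emph{Part (3).} If $\Lambda\wi\Lambda=P_\tau$, then $\wi\Lambda$ maps each eigenspace of $L$ injectively into the corresponding eigenspace of $\wi L$. Conversely, assume the inclusion of spectra. By Mercer's theorem, $p_T(x,x')=1+\sum_{n\ge1}e^{-\la_nT}h_n(x)h_n(x')$ uniformly, with orthonormal eigenfunctions $h_n$ and $\la_n>0$. Choose orthonormal eigenfunctions $\wi h_n$ of $\wi L$ with the same eigenvalues. By the Cauchy--Schwarz inequality,
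\[
k(x,y):=1+\sum_{n\ge1}e^{-\la_nT}h_n(x)\wi h_n(y)\ \ge\ 1-\sqrt{(p_T(x,x)-1)(\wi p_T(y,y)-1)} .
\]
For large $T$, the right-hand side is non-negative everywhere. Then $k(x,y)\wi m(dy)$ and $k(x,y)m(dx)$ are Markov kernels which realize $P\iw{2T}\wi P$. \qed

\end{document}
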